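\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Vir}{\mathrm{Vir}}

\begin{document}

\title[Known root multiplicities on infinitely many lattices]{Generalized Kac-Moody Algebras With Known Root Multiplicities on Infinitely Many Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each prime $N$ with $(N+1)\mid 24$, Niemann constructed a generalized Kac-Moody algebra whose root multiplicities are given by an eta product. We extend each of these six algebras to an infinite family with explicit multiplicities, in which the root lattice is constrained only by its rank, its signature and its quadratic form modulo $N$. We do the same for $N=6,14,15$. The new multiplicities are upper bounds for Kac-Moody algebras of any rank and signature whose simple roots satisfy a congruence condition. For prime $N$ we deduce Frenkel's inequality for all symmetric algebras of this kind of rank greater than $2+24/(N+1)$. This threshold is sharp for $N=2$ and $N=3$. The method also gives bounds for the hyperbolic algebras with two root lengths, including $BE_n$ and $CE_n$.
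\end{abstract}

\maketitle

\section*{Introduction}

The standard way to bound the root multiplicities of an indefinite Kac-Moody algebra is to place it inside a larger Lie algebra whose multiplicities are known. Let $p_j(n)$ count the partitions of $n$ into parts of $j$ colours. Let $r$ be a root of a symmetric Kac-Moody algebra of rank $d$, and put $n=1-r^2/2$. Borcherds \cite{Bor86} used the vertex algebra of the root lattice to show that
\[
\mult(r)\le p_{d-1}(n)-p_{d-1}(n-1).
\]
Frenkel \cite{Fre85} proved the stronger inequality $\mult(r)\le p_{d-2}(n)$ for Lorentzian lattices of rank $26$, and conjectured it for hyperbolic algebras. It fails for $E_{10}$ \cite{KMW88} and for $T_{4,3,3}$ \cite{Nie02}. Legros \cite{Leg26} has recently proved it, with the help of a computer, for the rank $3$ algebra $AE_3$.

Niemann \cite{Nie02} obtained a different kind of bound by twisting the fake monster Lie algebra. For $N=2,3,5,7,11,23$ and $M=24/(N+1)$ he constructed a generalized Kac-Moody algebra (GKM) $\cG_N$ of rank $2M+2$, and expressed its multiplicities through $1/\eta(\tau)^M\eta(N\tau)^M$. Scheithauer \cite{Sch04} added the cases $N=6,14,15$, and Wang and Williams \cite{WW22} treated the twisted denominators of all elements of Conway's group. Following work of Creutzig, Klauer and Scheithauer \cite{CKS07} and of H\"ohn and Scheithauer \cite{HS14}, M\"oller \cite{Moe21} realized these nine algebras as the physical states of vertex algebras. All these results concern a finite list of root lattices.

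We show that the root lattice of $\cG_N$ can be replaced by any even lattice whose quadratic form modulo $N$ maps to that of $\cG_N$. For Lorentzian lattices whose rank does not exceed that of $\cG_N$, the result is again a GKM with explicit multiplicities. In every rank $d\ge3$ and every signature it yields upper bounds for Kac-Moody algebras. If $N$ is prime and $r$ does not map to zero modulo $N$, the bound is the coefficient of $q^{n}$ in
\[
(1-q^N)\prod_{j\ge1}(1-q^j)^{-M}(1-q^{Nj})^{-(d-M-1)}.
\]
So each further simple root adds only one colour of parts divisible by $N$, whereas in the bounds of Borcherds and Frenkel it adds a full colour. This is why Frenkel's inequality follows once $d\ge M+3$.

The proof combines Borcherds' argument with M\"oller's vertex algebras. The additional step is to change the lattice of such a vertex algebra while keeping the commutant of its Heisenberg subalgebra. The separation of a Heisenberg algebra from its commutant is familiar from the theory of parafermions; see \cite{DL93} and \cite{Li01}.

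Section 1 states the main theorem. Section 2 collects the results we quote and carries out the change of lattice. Section 3 proves the main theorem. In section 4 we derive Frenkel's inequality and the growth rate of the bounds. Section 5 treats hyperbolic algebras with two root lengths, for which useful bounds were asked for at the end of \cite{Nie02}, and lists what remains open.

\section{Generalized Kac-Moody Algebras}

This section introduces the congruence condition and states the main theorem. Lattices are even and non-degenerate, and we write $r^2=(r,r)$. Lie algebras and vertex algebras are complex. As in \cite{Nie02}, the term GKM allows central quotients and the addition of outer derivations. We put $\varphi(q)=\prod_{j\ge1}(1-q^j)$. The coefficient of $q^n$ in $f$ is $[q^n]f$, and $f\preceq g$ means that $g-f$ has non-negative coefficients.

\subsection{Lattices Modulo N}

Let $N$ be one of the numbers in the following table.
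\[
\begin{array}{c|ccccccccc}
N&2&3&5&6&7&11&14&15&23\\ \hline
M&8&6&4&2&3&2&1&1&1\\
k&16&12&8&8&6&4&4&4&2
\end{array}
\]
Let $\sigma\in M_{23}$ be an automorphism of the Leech lattice $\Lambda$ of cycle shape $\prod_{e\mid N}e^M$. Its fixed point lattice $\Lambda^\sigma$ has rank $k$, level $N$ and determinant $N^{k/2}$. Define
\[
F(q)=\sum_{n\ge0}p_\sigma(n)q^n=\prod_{e\mid N}\varphi(q^e)^{-M},
\]
and put $p_\sigma(n)=0$ for $n<0$.

Let $L_N=(\Lambda^\sigma)^*(N)\oplus II_{1,1}$, where $(N)$ means that the form is multiplied by $N$. This lattice is isometric to the root lattice $\Lambda^\sigma\oplus II_{1,1}$ of $\cG_N$. The group $D_N=L_N/NL_N^*$ carries the quadratic form $Q(a)=a^2/2 \bmod N$. For each prime $p\mid N$, its $p$-part is a non-degenerate quadratic space over $\mathbb F_p$ of dimension $k/2+2$. For $N=2$ it is of plus type.

An \emph{$N$-structure} on a lattice $L$ is a homomorphism $\pi:L\to L_N$ such that
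\begin{equation}\label{cong}
(\pi r)^2\equiv r^2 \pmod{2N}\qquad\text{for all } r\in L.
\end{equation}
It need not be injective. For $a\in L_N$ let $e(a)$ be the largest divisor $e$ of $N$ with $a\in eL_N^*$. For $r\in L$ put $e(r)=e(\pi r)$. The class of $(N/e(r))\pi r$ in $D_N$ is zero and $N$ is squarefree. Hence
\begin{equation}\label{div}
e(r)\ \text{ divides }\ r^2/2 .
\end{equation}

\begin{lemma}\label{exist}
a) Every lattice of rank at most $k/2+1$ has an $N$-structure.

b) Let $N$ be an odd prime. A lattice has an $N$-structure if and only if its Gram matrix modulo $N$ either has rank at most $M+1$, or has rank $M+2$ and a non-degenerate part of determinant $-2^M$ up to squares.
\end{lemma}

\begin{proof}
As $L$ is free, an $N$-structure exists if and only if there is a homomorphism $L/NL\to D_N$ preserving the quadratic forms. This can be decided one prime $p$ at a time.

Divide $L/pL$ by the subspace of singular vectors in its radical. The quotient is non-degenerate or, if $p=2$, possibly the sum of a non-degenerate space and a non-singular line. By the classification of quadratic forms over finite fields, such a space embeds in every non-degenerate space of larger dimension. This proves a).

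For an odd prime $N$, the form on $D_N$ is $x_1^2+\dots+x_M^2-yz$ by \cite[section 4.2]{Nie02}. Its Gram determinant is $-2^M$. Part b) follows, since a map preserving the forms is injective on every non-degenerate subspace.
\end{proof}

Let $A$ be a non-singular symmetrizable generalized Cartan matrix, and let $\fg(A)$ be its Kac-Moody algebra. Scale the invariant form so that the simple roots $\alpha_i$ have positive norm and the root lattice $L$ is even. We call an $N$-structure on $L$ \emph{admissible} if
\begin{equation}\label{adm}
\alpha_i^2=2e(\alpha_i)\quad\text{for all } i,\qquad
(\alpha_i-\alpha_j)^2\ne 2e(\alpha_i-\alpha_j)\quad\text{for } i\ne j.
\end{equation}
For symmetric $A$ we always take $\alpha_i^2=2$. The first condition then holds by \eqref{div}. The second can fail only if $a_{ij}=2-e$ for a divisor $e>1$ of $N$.

\subsection{Root Multiplicities}

Let $L$ be a lattice of rank $d\ge3$ with an $N$-structure. Put
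\[
c=k+2-d,\qquad Z(w)=(1-w)\varphi(w)^{c-1},
\]
and for non-zero $r\in L$ define
\begin{equation}\label{m}
m(r)=\sum_{e\mid e(r)}\ [q^{1-r^2/2e}]\ F(q)\,Z(q^{N/e}).
\end{equation}

\begin{theorem}\label{main}
a) Suppose that $L$ is Lorentzian and $d\le k+2$. Then there is an $L$-graded GKM $\cG_N(L)$ with Cartan subalgebra $L\otimes\CC$ and the following root multiplicities. If $d\le k+1$, the multiplicity of $r$ is $m(r)$. If $d=k+2$, it is
\[
\sum_{e\mid e(r)}p_\sigma(1-r^2/2e).
\]
The real roots are the vectors $r$ with $r^2=2e(r)$.

b) Suppose that $L$ is the root lattice of $\fg(A)$, of any rank $d\ge3$ and any signature, and that the $N$-structure is admissible. Then every root $r$ of $\fg(A)$ satisfies
\[
\mult(r)\le m(r).
\]
If $L$ also satisfies the assumptions of a), then $\fg(A)$ is a subalgebra of $\cG_N(L)$.
\end{theorem}

For $L=L_N$ and $\pi$ the identity, part a) gives the multiplicities of \cite[theorem 1.7]{Nie02}. For prime $N$ we have $k=2M$, and formula \eqref{m} reads
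\begin{equation}\label{prime}
m(r)=\begin{cases}
[q^{1-r^2/2}]B_1 & \text{if } e(r)=1,\\[2pt]
[q^{1-r^2/2}]B_1+[q^{1-r^2/2N}]B_N & \text{if } e(r)=N,
\end{cases}
\end{equation}
where
\[
B_1=\frac{1-q^N}{\varphi(q)^M\varphi(q^N)^{d-M-1}},\qquad
B_N=\frac{1-q}{\varphi(q^N)^M\varphi(q)^{d-M-1}}.
\]

\begin{remark}
Condition \eqref{cong} is unchanged if we add $N$ times an even form to the form of $L$. So part a) applies to infinitely many lattices in each of its ranks, and part b) to infinitely many Cartan matrices in each rank $d\ge3$. These lattices need not embed in $L_N$, even rationally.
\end{remark}

\section{Vertex Algebras}

Section 2.1 states the results that we take from the literature. Section 2.2 moves a vertex algebra from one lattice to another, and section 2.3 counts its physical states. Except in theorem \ref{moeller}, $N$ may be any positive integer in this section.

\subsection{Review of Known Results}

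Given a lattice $L$, equip $\fh=L\otimes\CC$ with the form $(a,b)/N$. Let $S(a)$ be the Fock module of momentum $a$ for the Heisenberg vertex algebra $S(0)$ of $\fh$. Its lowest weight is $a^2/2N$. We say that an integrally graded conformal vertex algebra $V$ is \emph{of type $(L,N)$} if it has the following properties.
\begin{enumerate}
\item $V=\bigoplus_{a\in L}V_a$ with $V_a=S(a)\otimes\Omega_a$, where $\Omega_0$ is the commutant of $S(0)$. The conformal vector is the sum of the standard one of $S(0)$ and one of $\Omega_0$.
\item Each $\Omega_a$ is the sum of finite-dimensional weight spaces of non-negative weights.
\item $\ch\Omega_0=1+O(w^2)$, where $\ch\Omega_a=\sum_h\dim(\Omega_a)_h\,w^h$.
\item $V$ has a non-degenerate symmetric invariant bilinear form.
\end{enumerate}
The form pairs $V_a$ with $V_{-a}$.

\begin{theorem}[\cite{Moe21}, sections 3 and 4]\label{moeller}
Let $N$ be as in section 1. There is a strongly rational vertex operator algebra $W$ of central charge $24-k$ whose irreducible modules $W^x$ are simple currents with fusion group $D_N$. There is a vertex algebra of type $(L_N,N)$ with $\Omega_a=W^{a}$, where $a$ is read in $D_N$. The characters are given by
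\begin{equation}\label{char}
\varphi(w)^{-k}\ch W^a=\sum_{t\equiv -a^2/2\ (N)}\ \sum_{e\mid e(a)}p_\sigma(1+t/e)\,w^{1+t/N}.
\end{equation}
\end{theorem}

Here $W$ is the algebra of fixed points of a lift of $\sigma$ on the vertex algebra of the lattice $(\Lambda^\sigma)^\perp$. In \cite{Moe21} the grading is by the dual of $\Lambda^\sigma\oplus II_{1,1}(N)$, which is $L_N$ with its form divided by $N$.

Next we recall the no-ghost theorem of Goddard and Thorn. Its proof is algebraic and does not use positivity of the form. A \emph{physical state} is a primary vector of weight $1$.

\begin{theorem}[\cite{Bor92}, theorem 5.1]\label{noghost}
Let $T$ be a Virasoro module of central charge $24$ which is a sum of finite-dimensional weight spaces $T_n$, $n\in\ZZ_{\ge0}$. Suppose that $T$ has a non-degenerate bilinear form for which the Virasoro modes of degrees $j$ and $-j$ are adjoint. Let $0\ne v\in II_{1,1}$, and let $S(v)$ be the Fock module of $II_{1,1}\otimes\CC$ of lowest weight $v^2/2$. Then the physical states of $T\otimes S(v)$, modulo those orthogonal to all physical states of $T\otimes S(-v)$, form a space isomorphic to $T_{1-v^2/2}$. The isomorphism commutes with the automorphisms of $T$.
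\end{theorem}

The last result is the Lorentzian case of Borcherds' characterization of GKMs. For the version over $\CC$ see \cite{Car12}.

\begin{theorem}[\cite{Bor95}]\label{charac}
Let $G$ be a Lie algebra with a non-degenerate symmetric invariant form, graded by a Lorentzian lattice $L$, with finite-dimensional homogeneous pieces. Suppose that $G_0=L\otimes\CC$, with a positive multiple of its form, and that $G_0$ acts through the grading. Suppose further that the norms of the roots are bounded above, and that the root spaces of any two positive multiples of a norm $0$ vector commute. Then $G$ is a GKM.
\end{theorem}

\subsection{Changing the Lattice}

\begin{proposition}\label{change}
Let $V^0$ be of type $(L_0,N)$, with spaces $\Omega_a$. Let $\pi:L\to L_0$ be a homomorphism of lattices satisfying \eqref{cong}. Then there is a vertex algebra $V$ of type $(L,N)$ with
\[
V_r=S(r)\otimes\Omega_{\pi r}
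\]
as a module for $S(0)\otimes\Omega_0$.
\end{proposition}

\begin{proof}
By \eqref{cong}, the form $b(r,s)=\bigl((r,s)-(\pi r,\pi s)\bigr)/N$ on $L$ is even and integral. It may be degenerate, so we pass to $K=L\oplus\operatorname{Hom}(L,\ZZ)$ with the form
\[
\bigl((r,\xi),(s,\zeta)\bigr)=b(r,s)+\xi(s)+\zeta(r).
\]
This is an even unimodular lattice. Let $V(K)$ be its vertex algebra, and put
\[
V'=\bigoplus_{r\in L}V^0_{\pi r}\otimes V(K)_{(r,0)} .
\]
This is a conformal vertex subalgebra of $V^0\otimes V(K)$. The product of the two invariant forms pairs the summands of degrees $r$ and $-r$ perfectly.

The algebra $V'$ contains the Heisenberg algebra of $\fh'=(L_0\otimes\CC)\oplus(K\otimes\CC)$. Its summand of degree $r$ is the tensor product of $\Omega_{\pi r}$ and the Fock module of momentum $\iota(r)=(\pi r,(r,0))$. The inner product of $\iota(r)$ and $\iota(s)$ is
\[
(\pi r,\pi s)/N+b(r,s)=(r,s)/N.
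\]
Thus $\iota$ identifies $\fh$ with a non-degenerate subspace of $\fh'$ that contains all the momenta. It follows that $V'$ is the tensor product of the Heisenberg vertex algebra of $\fh^\perp$ and its commutant $V$. This commutant has the stated decomposition, and the form restricts to a non-degenerate form on it.
\end{proof}

\subsection{Physical States}

Let $V$ be of type $(L,N)$, where $L$ has rank $d\ge3$. Write its central charge as $26-c$. Let $\Vir_c$ be the simple Virasoro vertex operator algebra of central charge $c$, with character $\chi_c(w)$. Put
\[
X(w)=\prod_{j\ge2}(1-w^j)^{-1}=\frac{1-w}{\varphi(w)}.
\]
We have $\chi_c\preceq X$ for all $c$, and $\chi_c=X$ for real $c\ge1$, while $\chi_0=1$.

Let $\cG(V)$ be the space of physical states of $V\otimes\Vir_c$ modulo the null space of its form. As in \cite{Bor86} and \cite{Bor92}, this is an $L$-graded Lie algebra with bracket $[u,v]=u_0v$ and a non-degenerate invariant form. Physical states in the image of the translation operator are null. By property (3), the part of degree $0$ is $\fh$.

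\begin{proposition}\label{count}
For $r\ne0$,
\[
\dim\cG(V)_r=[w^{1-r^2/2N}]\ \varphi(w)^{2-d}\,\chi_c(w)\,\ch\Omega_r .
\]
\end{proposition}

\begin{proof}
Choose an integer $t$ with $\tau=t+r^2/2N\ge0$. Let $v\in II_{1,1}$ be a non-zero vector of norm $-2t$, and let $v'\in\CC^{d-2}$ have norm $2\tau$. By Witt's theorem there is an isometry from $\fh$ to $(II_{1,1}\otimes\CC)\oplus\CC^{d-2}$ taking $r$ to $(v,v')$. Then
\[
V_{\pm r}\otimes\Vir_c=T^\pm\otimes S(\pm v),\qquad
T^\pm=S(\pm v')\otimes\Omega_{\pm r}\otimes\Vir_c .
\]
The modules $T^\pm$ have central charge $24$ and are dual to each other. Their weights are non-negative, and they are integers because the weights of $V$ and of $S(\pm v)$ are.

Apply theorem \ref{noghost} to $T^+\oplus T^-$, with $\CC^*$ acting on the two summands with weights $\pm1$. It gives $\cG(V)_r\cong T^+_{1+t}$. The character of $T^+$ is $w^\tau\varphi^{2-d}\chi_c\ch\Omega_r$, and $1+t-\tau=1-r^2/2N$.
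\end{proof}

\begin{lemma}\label{embed}
Suppose that $L$ is the root lattice of $\fg(A)$. Suppose that each $V_{\alpha_i}$ has lowest weight $1$, and that $V_{\alpha_i-\alpha_j}$ has no non-zero vector of weight at most $1$ for $i\ne j$. Then $\mult(r)\le\dim\cG(V)_r$ for every root $r$ of $\fg(A)$. If the norms of the roots of $\cG(V)$ are bounded above, then $\fg(A)$ is a subalgebra of $\cG(V)$.
\end{lemma}

\begin{proof}
Choose vectors $e_i\in V_{\alpha_i}$ and $f_i\in V_{-\alpha_i}$ of weight $1$ that pair non-trivially. They are physical states, since they have lowest weight. By invariance of the form, $(e_i)_1f_i$ is a non-zero multiple of the vacuum. The vector $(e_i)_0f_i$ lies in $\fh$, and for $h\in\fh$ we have
\[
h_1(e_i)_0f_i=\alpha_i(h)\,(e_i)_1f_i .
\]
So after rescaling $f_i$, the bracket $[e_i,f_i]$ is the coroot of $\alpha_i$. For $i\neq j$ we have $[e_i,f_j]=0$ by hypothesis.

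The subalgebra generated by $\fh$, the $e_i$ and the $f_i$ is therefore a quotient of the auxiliary algebra $\tilde\fg(A)$ of \cite[section 1.2]{Kac90} by an ideal meeting $\fh$ trivially. Hence it maps onto $\fg(A)$, which proves the inequality. If the norms are bounded above, then $e_i$ and $f_i$ act locally nilpotently and the Serre relations hold. By \cite[theorem 9.11]{Kac90} the subalgebra is then $\fg(A)$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

We return to the notation of section 1. Let $V$ be the vertex algebra obtained by applying proposition \ref{change} to the one in theorem \ref{moeller}. Its central charge is $24-k+d=26-c$. We define $\cG_N(L)=\cG(V)$, in any rank and signature. We compute its multiplicities first, then study its roots of norm $0$, and finally combine the two.

\subsection{The Multiplicities}

Let $t=-r^2/2$ and write $Z(w)=\sum_jZ_jw^j$. Since $\varphi^{2-d}X=Z\varphi^{-k}$, equations \eqref{cong} and \eqref{char} give
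\begin{equation}\label{mform}
\begin{split}
[w^{1+t/N}]\ \varphi^{2-d}X\ch W^{\pi r}
&=\sum_{j\ge0}Z_j\sum_{e\mid e(r)}p_\sigma\Bigl(1+\frac{t-Nj}{e}\Bigr)\\
&=m(r).
\end{split}
\end{equation}
The series $\varphi^{2-d}\ch W^{\pi r}$ has non-negative coefficients. So proposition \ref{count} shows that $\dim\cG_N(L)_r\le m(r)$, with equality if $c\ge1$. If $c=0$, then $\chi_c=1$ and $2-d=-k$, and the dimension is $\sum_{e\mid e(r)}p_\sigma(1+t/e)$.

\begin{lemma}\label{real}
Let $r^2>0$. If $r^2=2e(r)$, then $V_r$ has lowest weight $1$, and this weight has multiplicity $1$. Otherwise all weights of $V_r$ exceed $1$.
\end{lemma}

\begin{proof}
By \eqref{char}, the lowest weight of $V_r$ is $1+(r^2/2+t)/N$ for some $t\ge-e(r)$. If it is at most $1$, then $r^2/2\le e(r)$, and \eqref{div} forces equality. Conversely, if $r^2=2e(r)$, then the term $t=-e(r)$ occurs in \eqref{char}. Its coefficient is $\sum_{e\mid e(r)}p_\sigma(1-e(r)/e)=1$.
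\end{proof}

The roots of positive norm of $\cG_N(L)$ are therefore the vectors with $r^2=2e(r)$. In particular all roots have norm at most $2N$.

\subsection{The Roots of Norm Zero}

\begin{lemma}\label{null}
Let $\delta\in L$ be non-zero of norm $0$, and let $i,j>0$. Then the root spaces of $i\delta$ and $j\delta$ in $\cG_N(L)$ commute.
\end{lemma}

\begin{proof}
The class of $\pi\delta$ generates a cyclic subgroup $C$ of $D_N$ on which $Q$ vanishes. By \eqref{char}, the modules $W^x$ with $0\ne x\in C$ have positive integral weights. So the simple current extension $E=\bigoplus_{x\in C}W^x$ is a strongly rational vertex operator algebra \cite{EMS20}. By \cite[theorem 1]{DM04}, its weight one Lie algebra $E_1$ is reductive.

A faithful character of $C$ defines an automorphism of $E_1$ of finite order, and its fixed space is $W_1=0$. A finite order automorphism of a non-zero semisimple Lie algebra has non-zero fixed vectors \cite[lemma 8.1]{Kac90}. Hence $E_1$ is abelian.

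A physical state of degree $i\delta$ has the form $u\,e^{i\delta}$, where $e^{i\delta}$ is the lowest vector of $S(i\delta)$ and $u\in\fh\oplus E_1$. The state is primary only if the $\fh$-component of $u$ is orthogonal to $\delta$. Let $v\,e^{j\delta}$ be a physical state of degree $j\delta$.

The spaces of intertwining operators between simple currents have dimension at most one. So the vertex operator $V_{i\delta}\times V_{j\delta}\to V_{(i+j)\delta}$ is a scalar multiple of the tensor product of the operator between Fock modules and the vertex operator of $E$. Since $\delta$ is orthogonal to itself and to the $\fh$-components of $u$ and $v$, the bracket of the two states is a multiple of
\[
\bigl(u_0v+i\,\delta_{-1}u_1v\bigr)\,e^{(i+j)\delta}.
\]
Here $u_0v=0$ because $\fh\oplus E_1$ is abelian, and $u_1v$ is a multiple of the vacuum. What remains is a multiple of the translate of $e^{(i+j)\delta}$, which is null.
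\end{proof}

\subsection{The Conclusion of the Proof}

If $L$ is Lorentzian, lemmas \ref{real} and \ref{null} show that $\cG_N(L)$ satisfies the assumptions of theorem \ref{charac}. So it is a GKM. Its multiplicities and real roots were found in section 3.1. This proves a).

If the $N$-structure is admissible, then \eqref{adm} and lemma \ref{real} give the assumptions of lemma \ref{embed}. Hence $\fg(A)$ is a subalgebra of $\cG_N(L)$, and $\mult(r)\le m(r)$. This proves b). \qed

\section{Upper Bounds}

We now compare $m(r)$ with the partition functions of the introduction. Section 4.1 proves Frenkel's inequality for the algebras covered by theorem \ref{main} of large enough rank. Section 4.2 determines how fast the bounds grow.

\subsection{Frenkel's Inequality}

\begin{theorem}\label{frenkel}
Let $A$ be a non-singular symmetric generalized Cartan matrix of size $d$ and any signature, whose root lattice has an admissible $N$-structure. Suppose that either $N$ is prime and $d\ge M+3$, or $N\in\{14,15\}$ and $d=4$. Then every root $r$ of $\fg(A)$ satisfies
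\[
\mult(r)\le p_{d-2}(1-r^2/2).
\]
\end{theorem}

\begin{proof}
Real roots have multiplicity $1$, so we may assume that $t=-r^2/2\ge0$.

\emph{Case 1: $N$ is prime.} Write $d=M+2+u$ with $u\ge1$, and put $w=q^N$. Then
\[
B_1=\varphi(q)^{-M}\varphi(w)^{-u}X(w),\qquad B_N=\varphi(w)^{-M}\varphi(q)^{-u}X(q).
\]
A partition is determined by its $N$-core and its $N$-quotient, and the partitions of $0$ and $1$ are $N$-cores. Hence $\varphi(q)^{-1}\succeq(1+q)\varphi(w)^{-N}$. Since $Nu\ge u+1$, this gives
\[
\varphi(q)^{-u}\succeq\varphi(w)^{-u}X(w)+uq\,\varphi(w)^{-Nu}.
\]
Multiplying by $\varphi(q)^{-M}$ we obtain
\begin{equation}\label{slack}
\varphi(q)^{-(d-2)}\succeq B_1+uq\,\varphi(w)^{-N(M+u)}.
\end{equation}
This settles the case $e(r)=1$. If $e(r)=N$, then $t=Nj$ with $j\ge0$. By \eqref{prime} and \eqref{slack} it is enough to show that
\begin{equation}\label{inj}
[q^{j+1}]B_N\le u\,p_{N(M+u)}(j).
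\end{equation}

The left side counts partitions of $j+1$ with $u$ unrestricted colours, one colour whose parts are at least $2$, and $M$ colours whose parts are divisible by $N$. To each we attach a label in $\{1,\dots,u\}$ and a coloured partition of $j$.

If there is a part equal to $1$, remove one such part of least colour, and use this colour as the label. Otherwise use the label $1$, choose a smallest part of least colour, and decrease it by $1$. If its colour is one of the first $u+1$, give it a new colour reserved for that purpose. If its colour is one of the last $M$, keep the colour; the part is recognizable because it is no longer divisible by $N$.

This map is injective and uses $2(u+1)+M$ colours. That number is at most $N(M+u)$: for $N=2$ because $M=8$, and for $N\ge3$ because $u+2M\ge2$. This proves \eqref{inj}.

\emph{Case 2: $N=14$ or $15$, and $d=4$.} Here $M=1$ and $c=2$. First let $t=0$. If $e(r)=N$, then \eqref{mform} gives $m(r)=d-2=2$. Otherwise \eqref{m} shows that $m(r)$ is the number of divisors of $e(r)$, which is at most $2$.

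Now let $t>0$. Since $X\preceq\varphi^{-2}$, equations \eqref{mform} and \eqref{char} give
\[
m(r)\le\sum_{e\mid e(r)}p_\sigma(1+t/e)\le[q^{1+t}]\frac{F(q)}{1-q},
\]
because the numbers $1+t/e$ are distinct. It remains to show that $F/(1-q)\preceq\varphi^{-2}$, and for this it suffices that $\varphi F\preceq X$.

The series $\varphi F$ counts partitions into parts not coprime to $N$, together with two further colours of parts divisible by $N$. Let $(a,b)=(3,5)$ if $N=14$, and $(a,b)=(4,7)$ if $N=15$. Replace each part $Nj$ of the first further colour by the two parts $Nj-a$ and $a$. Treat the second further colour in the same way, using $b$. The residues $\pm a,\pm b$ are distinct units modulo $N$, none equal to $1$. So this is an injection into the partitions with no part equal to $1$, which are counted by $X$.
\end{proof}

\begin{example}
Let the Dynkin diagram be the complete graph on $d$ vertices, $9\le d\le27$. Choose $x\in D_3$ with $Q(x)=1$. The $7$-dimensional space $x^\perp$ has a totally singular subspace with $27$ elements. Send $\alpha_i$ to $x+y_i$, for distinct elements $y_i$ of this subspace. All inner products of the images equal $2\equiv-1$ modulo $3$, and no difference $\alpha_i-\alpha_j$ maps to zero. So we obtain an admissible $3$-structure, and Frenkel's inequality holds.
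\end{example}

\begin{remark}
For $N=2$ and $N=3$ the condition $d\ge M+3$ cannot be weakened.

The root lattice of $E_{10}$ modulo $2$ is isometric to $D_2$. This gives an admissible $2$-structure with $d=M+2$. At norm $-6$, formula \eqref{prime} gives $727=p_8(4)+1$, and this value is attained \cite{KMW88}.

The Cartan matrix of $T_{4,3,3}$ has size $8$ and has rank $7$ modulo $3$. Dividing by the radical gives an admissible $3$-structure with $d=M+2$. The root $(3,6,9,12,8,4,7,2)$ in \cite[appendix B]{Nie02} has norm $-6$ and $e(r)=3$. Formula \eqref{prime} gives $316=p_6(4)+1$, which is its multiplicity.
\end{remark}

\subsection{The Rate of Growth}

Recall that $\log p_j(n)\sim2\pi\sqrt{jn/6}$. So Borcherds' bound grows like a partition function with $d-1$ colours, and Frenkel's like one with $d-2$ colours.

\begin{corollary}
Under the assumptions of theorem \ref{main} b), put $n=1-r^2/2$. As $n\to\infty$,
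\[
\log\mult(r)\le(1+o(1))\,2\pi\sqrt{\kappa n/6},\qquad \kappa=\frac{23-k+d}{N}.
\]
\end{corollary}

\begin{proof}
Let $w=\exp(-y)$ with $y\to0^+$. Then $-\log\varphi(w)\sim\pi^2/6y$, and hence $\log F(w^{e/N})\sim(24/e)\,\pi^2/6y$. By \eqref{char}, the series $H=\varphi^{2-d}X\ch W^{a}$ satisfies
\[
\log H(w)\le(23-k+d+o(1))\,\pi^2/6y
\]
for each of the finitely many classes $a$. As $H$ has non-negative coefficients, \eqref{mform} gives $m(r)\le w^{-h}H(w)$ with $h=1-r^2/2N\sim n/N$. Take $y=\pi\sqrt{N\kappa/6h}$.
\end{proof}

For the complete graph on $27$ vertices, $\kappa=38/3$ takes the place of Borcherds' $26$ and Frenkel's $25$. In small ranks, lemma \ref{exist} a) makes the existence of an $N$-structure automatic. We obtain the following for non-singular symmetric Cartan matrices.
\begin{itemize}
\item In rank $3$, if no entry is $-1$, $-3$ or $-13$, then $N=15$ gives $\kappa=22/15$ in place of Borcherds' $2$.
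\item In rank $5$, if no entry is $0$, $-1$ or $-4$, then $N=6$ gives $\kappa=10/3$ in place of Borcherds' $4$.
\end{itemize}

\section{Hyperbolic Lie Algebras}

For $BE_n$ and $CE_n$ the multiplicities of $\cG_2$ are far larger than the true ones. The change of lattice gives much smaller bounds if we start from an affine vertex algebra. This is done in section 5.1. Section 5.2 discusses the limits of our results.

\subsection{Two Root Lengths}

Let $N\ge2$ be any integer. Let $\fg(A)$ be a symmetrizable hyperbolic algebra of rank $d\ge3$ whose simple roots have norms $2$ and $2N$, both norms occurring. The short simple roots form a proper subdiagram, so its components are of finite or affine type. Let $R$ be the simply laced finite root system obtained by deleting the affine node of each affine component.

Define $\pi:L\to\ZZ R$ as follows. It fixes the simple roots of $R$, sends each deleted node to the lowest root of its component, and sends the long simple roots to $0$. Let $V^0$ be the simple affine vertex operator algebra of $R$ at level $N$. It is unitary and of type $(\ZZ R,N)$. The characters $\ch\Omega_a$ are the parafermion characters, that is, the string functions of $V^0$ multiplied by a power of $\varphi$; see \cite{DL93}.

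\begin{theorem}\label{two}
Every root $r$ of $\fg(A)$ satisfies
\[
\mult(r)\le[w^{1-r^2/2N}]\ (1-w)\,\varphi(w)^{1-d}\,\ch\Omega_{\pi r}.
\]
\end{theorem}

\begin{proof}
The map $\pi$ preserves the inner products of the short simple roots. A long simple root has norm $2N$, and its inner products with $L$ are divisible by $N$. So \eqref{cong} holds, and proposition \ref{change} provides a vertex algebra $V$ of type $(L,N)$. We check the assumptions of lemma \ref{embed}.

If $r$ is a combination of short simple roots, then $V_r$ and $V^0_{\pi r}$ have the same lowest weight. This weight is $1$ if $r$ is a simple root, so in that case $\Omega_{\pi r}$ has lowest weight $1-1/N$. It is at least $2$ if $r$ is a difference of two simple roots, since $\pi r$ then has norm at least $4$.

If $r$ is a long simple root, the lowest weight is $r^2/2N=1$. For a difference of two long simple roots it is $r^2/2N\ge2$. For the difference of a long and a short simple root it is at least $(2N+2)/2N+1-1/N=2$.

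The claim now follows from lemma \ref{embed}, proposition \ref{count} and $\chi_c\preceq X$.
\end{proof}

For $BE_d$ we have $N=2$ and $R=A_1$, and the parafermions are a single free fermion. This fermion also appears in the vertex operators of \cite{GNOS86} for affine algebras. The bound is
\[
\mult(r)\le[w^{1-r^2/4}]\ \frac{1-w}{\varphi(w)^{d-1}}\prod_{j\ge1}(1+w^{j-1/2}).
\]
The table compares it, for $BE_7$, with the multiplicities listed in \cite[appendix B]{Nie02} and with the smaller of the two multiplicities of $\cG_2$ at each norm.
\[
\begin{array}{l|rrrrrrr}
r^2&0&-2&-4&-6&-8&-10&-12\\ \hline
\text{mult}&5&6&21&26&71&91&217\\
\text{theorem \ref{two}}&5&6&22&27&77&98&245\\
\cG_2&8&52&256&1122&4352&15640&52224
\end{array}
\]

For $CE_7,CE_8,CE_9,CE_{10}$ we have $N=2$ and $R=E_6,E_7,E_8,E_8$ respectively. As an illustration let $R=E_6$ or $E_8$, with Coxeter number $h$, and let $r^2=-2$. Then $\pi r$ is congruent to a root modulo $2\ZZ R$, and $\ch\Omega_a$ depends only on the class of $a$ modulo $2\ZZ R$. A root is a sum of two roots in $h-2$ ways, so
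\[
\ch\Omega_{\pi r}=w^{1/2}\bigl(1+(h-1)w+\cdots\bigr).
\]
The bound is therefore $h+d-3$. For $CE_7$ it is $16$, against a true value of $15$. For $CE_{10}$ it is $37$, which is attained. The bound from $\cG_2$ is $52$.

\subsection{Conclusions}

Some condition modulo $N$ is necessary in theorem \ref{main}. A simply laced over-extended algebra of rank $d$ has a root $\delta$ of norm $0$ and multiplicity $d-2$ with $(\delta,L)=\ZZ$. Any $N$-structure would have $e(\delta)=1$ and $m(\delta)=M$. So such an algebra has no admissible $N$-structure if $d>M+2$.

In particular theorem \ref{frenkel} does not reach the series $AE_n$ and $DE_n$, and we have not proved Frenkel's conjecture for them. When $N$ is prime and $d=M+2$, the series $B_1$ exceeds Frenkel's series by the factor $X(q^N)$. The example of $E_{10}$ shows that this factor cannot be removed in general. For $AE_3$ itself, the theorem of Legros is stronger than our bound.

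Finally, we know all root multiplicities and all real roots of $\cG_N(L)$. The denominator formula then determines the imaginary simple roots recursively. For general $L$ we have no closed description of them like the one Niemann gave for $L=L_N$.

\end{document}
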